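\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\f}{\mathbf f}
\newcommand{\NN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The ergodic bilinear Hilbert transform]{An elementary proof of pointwise convergence for the ergodic bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Demeter's theorem that the ergodic bilinear Hilbert transform of two bounded functions converges almost everywhere. It rests on one monotone scalar integral and one $3\times3$ determinant. The same argument yields Bourgain's double recurrence theorem.
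\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(X,\Sigma,m)$ is a probability space and $\tau:X\to X$ is an invertible, bimeasurable, measure preserving map. We begin with Bourgain's theorem on double recurrence.

\begin{theorem}[\cite{Bo}]\label{t:ave}
If $f,g\in L^\infty(X)$, then
$$\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(\tau^n\omega)g(\tau^{-n}\omega)$$
exists for almost every $\omega\in X$.
\end{theorem}

Bourgain splits off the Kronecker factor and uses Fourier analysis to show that what remains contributes nothing to the limit; see \cite{Kr} for a recent treatment. Our main subject is the singular counterpart of this result, due to Demeter.

\begin{theorem}[\cite{De}]\label{t:ser}
If $f,g\in L^\infty(X)$, then
$$\lim_{N\to\infty}\sum_{0<|n|\le N}\frac{f(\tau^n\omega)g(\tau^{-n}\omega)}{n}$$
exists for almost every $\omega\in X$.
\end{theorem}

\begin{remark}
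As noted in \cite{De}, Lacey's maximal inequality \cite{La} extends Theorem~\ref{t:ser} to $L^p\times L^q$ when $1<p,q\le\infty$ and $\frac1p+\frac1q<\frac32$. That inequality plays no part below.
\end{remark}

Two routes to Theorem~\ref{t:ser} are available. The first is time-frequency analysis. Demeter's proof decomposes the operator into wave packets, sorts these into trees, and invokes a maximal Bessel inequality from \cite{DTT}. The variational estimates of Do, Oberlin and Palsson \cite{DOP}, Becker and Durcik \cite{BD}, and Zeng and Fan \cite{ZF} continue this line. The second route is OpenAI's recent work \cite{O1,O2} on the triangular Hilbert transform, whose variational estimate contains Theorem~\ref{t:ser} after transference. There the functions are sampled into matrices with Gaussian weights, and the operator is controlled by the decrease of energies $\operatorname{tr}(R^*R)^{3/2}$ under heat flow. Already for smooth truncations this requires the Hessian of a trace function, operator monotonicity of the square root, a mixed trace inequality, and a comparison among three such energies.

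The present proof is closest to \cite{O2}, and we take its plan from there: bound the trilinear form by the decrease of a cubic energy, pay for each change of the dual function, and make that function small to gain a square root. What is new is that for the bilinear Hilbert transform the matrix theory can be dropped altogether. Our energy is the integral of the $3/2$ power of a sum of three smoothed spectrograms. It decreases because of a first order identity in the scale, checked by the product rule. The trilinear form is the integral of a Wronskian, and two column operations bound this Wronskian by the rate of decrease. A short Tauberian argument then restores the sharp truncations. No tiles, maximal functions or interpolation occur, and only textbook facts are quoted.

Both theorems will be deduced from one inequality on the real line. Let $\gamma(t)=(2\pi)^{-1/2}e^{-t^2/2}$, let $\phi$ be either of the functions
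$$\gamma''(t)=(t^2-1)\gamma(t),\qquad \gamma'''(t)=t(3-t^2)\gamma(t),$$
and for $r,R>0$ consider the Schwartz kernel
$$K_{r,R}(t)=\frac{\phi(t/R)-\phi(t/r)}{t}.$$
The first choice of $\phi$ serves for the series; the second is needed only for the averages. For $a\in L^\infty(\R)$, an integer $J\ge1$ and a finite nonempty set $U\subset(0,\infty)$, put
$$O_{J,U}(a)=\max_{\substack{r_0\le\dots\le r_J\\ r_k\in U}}\ \sum_{k=1}^J\Big|\int a(t)K_{r_{k-1},r_k}(t)\,dt\Big|.$$

\begin{theorem}\label{t:osc}
There is an absolute constant $C$ such that for all $J$ and $U$, every bounded interval $I$, and all measurable $f,g$ on $\R$ with $|f|,|g|\le1_I$,
$$\int_I O_{J,U}\big(f(x+\cdot)\,g(x-\cdot)\big)\,dx\le CJ^{1/2}|I|.$$
\end{theorem}

\begin{remark}
Theorem~\ref{t:osc} is tailored to the convergence problem. We do not recover the $L^2\times L^2\to L^{1,\infty}$ oscillation inequality that \cite{De} uses at this point, nor the quantitative results of \cite{DOP,BD,ZF,O2}.
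\end{remark}

\begin{remark}
Several other ideas are borrowed. Telescoping of energies for multilinear singular integrals goes back to Kova\v{c} \cite{Ko} and, with Gaussians, to Durcik \cite{Du}. The computation in Proposition~\ref{p:mono} is akin to Carlen's identity for the coherent state transform \cite{Car} and to the heat flow monotonicity of Bennett, Carbery and Tao \cite{BCT}. Related flows have recently been used for sharp Hausdorff--Young inequalities \cite{QX,WY}. Section~\ref{ss:transfer} is Calder\'on's transference \cite{Cal}, with sequences spread over short intervals as in \cite{De}. Lemma~\ref{l:taub} is a special case of Wiener's Tauberian theorem \cite{Wi}, which we prove directly.
\end{remark}

Section~\ref{sec:conv} derives Theorems~\ref{t:ave} and~\ref{t:ser} from Theorem~\ref{t:osc}. The energy is introduced in Section~\ref{sec:energy} and compared with the trilinear form in Section~\ref{sec:single}. Theorem~\ref{t:osc} is proved in Section~\ref{sec:proof}.

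\section{Notation}\label{sec:not}

Functions are complex valued, and integrals without limits are over $\R$. We write $A\lesssim B$ when $A\le CB$ with an absolute constant $C$. The Fourier transform is $\widehat u(\eta)=\int u(x)e^{-ix\eta}dx$, and convolutions act in the variable $x$.

For $s>0$ let $\gamma_s(t)=s^{-1/2}\gamma(t/\sqrt s)$. Then $\partial_s\gamma_s=\frac12\gamma_s''$, $\gamma_s*\gamma_{s'}=\gamma_{s+s'}$, and
\begin{equation}\label{e:gauss}
i^l\int\gamma_s^{(l)}(t)e^{izt}\,dt=z^le^{-sz^2/2},\qquad l\ge0.
\end{equation}
For $K\in L^1(\R)$ and a triple $\f=(f_1,f_2,f_3)\in L^3(\R)^3$, set
$$\Lambda(K;\f)=\iint f_1(x+t)f_2(x-t)f_3(x)K(t)\,dt\,dx.$$
By H\"older's inequality this is continuous in $\f$.

\section{Convergence of the averages and of the series}\label{sec:conv}

In this section we assume Theorem~\ref{t:osc}. Fix $f,g\in L^\infty(X)$. We may suppose that $|f|,|g|\le1$ everywhere.

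\subsection{From oscillation to convergence}\label{ss:transfer}

For $\omega\in X$ let
$$f_\omega(y)=\sum_{n\in\Z}f(\tau^n\omega)1_{\{|y-n|<1/4\}},$$
define $g_\omega$ in the same way, and put $a_{\omega,x}(t)=f_\omega(x+t)g_\omega(x-t)$.

\begin{lemma}\label{l:transfer}
For almost every $(\omega,x)\in X\times(0,1)$ and both choices of $\phi$, the function $a=a_{\omega,x}$ satisfies
\begin{equation}\label{e:cauchy}
\lim_{r,R\to\infty}\int a(t)K_{r,R}(t)\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $J$ and $U$. Since $a_{\omega,x+1}=a_{\tau\omega,x}$, for each integer $L\ge1$ we have
$$\int_X\int_0^1O_{J,U}(a_{\omega,x})\,dx\,dm=\frac1L\int_X\int_0^LO_{J,U}(a_{\omega,x})\,dx\,dm.$$
On the right, multiply $f_\omega$ and $g_\omega$ by $1_{[-L,2L]}$. This alters $a_{\omega,x}(t)$ only for $|t|\ge L$. As only finitely many integrable kernels are involved, it alters $O_{J,U}$ by $o(1)$ as $L\to\infty$, uniformly in $\omega$ and $x\in[0,L]$. Theorem~\ref{t:osc} therefore bounds the left side by $3CJ^{1/2}$.

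Let $O_J$ be the supremum of $O_{J,U}$ over all finite sets $U$ of positive rationals. By monotone convergence it obeys the same bound. By Fatou's lemma, $\liminf_{J}O_J(a_{\omega,x})/J=0$ almost everywhere. On the other hand, the integral in \eqref{e:cauchy} is continuous in $(r,R)$. So if \eqref{e:cauchy} fails, there are $c>0$ and rationals $r_1<R_1<r_2<R_2<\cdots$ with $|\int aK_{r_k,R_k}|>c$ for all $k$. In that case $O_J(a)\ge cJ/2$ for all $J$.
\end{proof}

By Fubini's theorem, for almost every $\omega$ there is $x\in(0,\frac14)$ such that $a=a_{\omega,x}$ satisfies \eqref{e:cauchy} for both $\phi$. Fix such a pair for the rest of the section. The conditions $|x+t-n|<\frac14$ and $|x-t-n'|<\frac14$ force $n'=-n$, so
\begin{equation}\label{e:a}
a(t)=\sum_{n\in\Z}a_n1_{\{|t-n|<\ell\}},\qquad a_n=f(\tau^n\omega)g(\tau^{-n}\omega),\quad \ell=\tfrac14-x>0.
\end{equation}
For $t>0$ write $a^\pm(t)=a(t)\pm a(-t)$. Note that $a^-$ vanishes on $(0,\frac12)$.

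\subsection{Removing the smooth cutoff}

For $b\in L^\infty(0,\infty)$ let
$$\NN(b)=\Big\{\psi\in L^1(0,\infty):\ \lim_{R\to\infty}\int_0^\infty b(Ru)\psi(u)\,du=0\Big\}.$$
This is a closed, dilation invariant subspace of $L^1(0,\infty)$.

\begin{lemma}\label{l:taub}
If $\NN(b)$ contains $u^\nu(3-u^2)\gamma(u)$ for $\nu=0$ or for $\nu=1$, then $\NN(b)=L^1(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\beta\in L^\infty(0,\infty)$ annihilate $\NN(b)$, and for $p>0$ set $Y(p)=\int_0^\infty\beta(u)u^\nu e^{-pu^2/2}du$. By dilation invariance,
$$3Y(p)+2pY'(p)=\int_0^\infty\beta(u)u^\nu(3-pu^2)e^{-pu^2/2}\,du=0.$$
Thus $p^{3/2}Y(p)$ is constant. Since $|Y(p)|\lesssim\|\beta\|_\infty\, p^{-(\nu+1)/2}$, letting $p\to0$ shows that the constant is zero. Uniqueness for the Laplace transform gives $\beta=0$, and the Hahn--Banach theorem finishes the proof.
\end{proof}

Take $\phi=\gamma''$, which is even. Then \eqref{e:cauchy} says that
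\begin{equation}\label{e:H}
H(R)=\int_0^\infty a^-(t)\gamma''(t/R)\,\frac{dt}t\quad\text{converges as }R\to\infty.
\end{equation}
In particular $H(R/\theta)-H(R)\to0$ for each $\theta>1$, which means that $\NN(a^-)$ contains
$$\frac{\gamma''(\theta u)-\gamma''(u)}{u}=\int_1^\theta\gamma'''(vu)\,dv.$$
Divide by $\theta-1$ and let $\theta\to1$. The limit in $L^1$ is $\gamma'''(u)=u(3-u^2)\gamma(u)$, so Lemma~\ref{l:taub} gives
\begin{equation}\label{e:odd}
\NN(a^-)=L^1(0,\infty).
\end{equation}

\subsection{Proof of Theorem \ref{t:ave}}

Let $\psi(u)=\gamma'''(u)/u=(3-u^2)\gamma(u)$, and note that $\int_0^\infty\psi=1$. For $\phi=\gamma'''$, condition \eqref{e:cauchy} says that $\int_0^\infty a^+(Ru)\psi(u)\,du$ tends to some limit $A$. Hence $\psi\in\NN(a^+-A)$. By Lemma~\ref{l:taub} and \eqref{e:odd}, the function $1_{(0,1)}$ lies in both $\NN(a^+-A)$ and $\NN(a^-)$. Therefore $\frac1N\int_0^Na(t)\,dt\to A/2$. By \eqref{e:a}, this average equals $\frac{2\ell}N\sum_{n=0}^{N-1}a_n+O(1/N)$. \qed

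\subsection{Proof of Theorem \ref{t:ser}}

Apply \eqref{e:odd} to the integrable function $\big(\gamma''(u)-\gamma''(0)1_{(0,1)}(u)\big)/u$. We obtain
$$H(R)-\gamma''(0)\int_0^Ra^-(t)\,\frac{dt}t\longrightarrow0.$$
Since $\gamma''(0)\ne0$, it follows from \eqref{e:H} that
$$\int_0^{N+1/2}a^-(t)\,\frac{dt}t=\sum_{n=1}^N(a_n-a_{-n})\log\frac{n+\ell}{n-\ell}$$
converges as $N\to\infty$. The logarithm is $2\ell/n+O(n^{-3})$, so $\sum_{0<|n|\le N}a_n/n$ converges too. \qed

\section{The energy}\label{sec:energy}

Fix the constants
$$(c_1,c_2,c_3)=(1,1,-\tfrac12),\qquad(\kappa_1,\kappa_2,\kappa_3)=(1,1,\tfrac32).$$
The $c_j$ reflect the invariance of $\Lambda$ under the modulations $f_j\mapsto e^{i\theta x/c_j}f_j$. The $\kappa_j$ are chosen so that
\begin{equation}\label{e:kappa}
\kappa_j=\tfrac53-\tfrac23c_j^2\qquad\text{and}\qquad\kappa_j\ge c_j^2.
\end{equation}
For $\f\in L^3(\R)^3$ define the triple $F=(F_1,F_2,F_3)$ of windowed Fourier transforms
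$$F_j(x,\xi,s)=\int f_j(x+c_jy)e^{-i\xi y}\gamma_s(y)\,dy,\qquad x,\xi\in\R,\ s>0.$$
For two triples $A,B$ of functions of $(x,\xi,s)$ put
$$[A,B]=\sum_{j=1}^3\gamma_{\kappa_js}*\Re(A_j\overline{B_j}).$$
At each point $(x,\xi,s)$ this is a nonnegative symmetric real bilinear form. The energy of $\f$ at scale $s$ is
$$E_s(\f)=\sqrt s\iint S^{3/2}\,dx\,d\xi,\qquad\text{where }S=[F,F].$$

\begin{lemma}\label{l:size}
Let $s>0$.
\begin{enumerate}
\item[(a)] $E_s(\f)\lesssim\sum_j\|f_j\|_3^3$, and $E_s$ is continuous on $L^3(\R)^3$.
\item[(b)] If $f,g,h,\tilde h$ have bounded support, $|f|,|g|\le1$ and $|h|,|\tilde h|\le\varepsilon\le1$, then
$$E_s(f,g,h)-E_s(f,g,\tilde h)\lesssim\varepsilon\|h-\tilde h\|_1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality, Plancherel's theorem and the bound $\sqrt s\,\gamma_s\le1$ give
\begin{equation}\label{e:planch}
\sup_\xi|F_j|^2+\sqrt s\int|F_j|^2\,d\xi\lesssim\gamma_{c_j^2s}*|f_j|^2.
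\end{equation}
Consequently
\begin{equation}\label{e:rho}
\sup_\xi S+\sqrt s\int S\,d\xi\lesssim\rho:=\sum_j\gamma_{(\kappa_j+c_j^2)s}*|f_j|^2,
\end{equation}
and $E_s(\f)\lesssim\int\rho^{3/2}\lesssim\sum_j\|f_j\|_3^3$. By Minkowski's inequality $E_s^{1/3}$ is a seminorm, so this bound implies continuity.

For (b), let $F,S$ correspond to $(f,g,h)$ and $\tilde F,\tilde S$ to $(f,g,\tilde h)$. Only the third component of $F-\tilde F$ can be nonzero. It is bounded in modulus by $w=\gamma_{s/4}*|h-\tilde h|$, which does not depend on $\xi$. By convexity,
$$S^{3/2}-\tilde S^{3/2}\le\tfrac32S^{1/2}(S-\tilde S)\le3S^{1/2}[F,F-\tilde F].$$
The difference of the energies is therefore at most
$$3\iint\gamma_{\kappa_3s}(x-y)\,w(y)\Big(\sqrt s\int S(x,\xi,s)^{1/2}|F_3(y,\xi,s)|\,d\xi\Big)dx\,dy.$$
The quantity in parentheses is $\lesssim\varepsilon$ by Cauchy--Schwarz, \eqref{e:planch} and \eqref{e:rho}. Finally $\|w\|_1=\|h-\tilde h\|_1$.
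\end{proof}

Suppose now that $\f$ is a nonzero triple of Schwartz functions. Let $D_j=-ic_j\partial_x-\xi$. For fixed $\xi$ this is the Fourier multiplier with symbol $c_j\eta-\xi$, so by \eqref{e:gauss}
\begin{equation}\label{e:window}
D_j^le^{-sD_j^2/2}u(x)=i^l\int u(x+c_jy)e^{-i\xi y}\gamma_s^{(l)}(y)\,dy
\end{equation}
for Schwartz $u$. In particular $F_j=e^{-sD_j^2/2}f_j$. It follows that $F$ is Schwartz in $(x,\xi)$, locally uniformly in $s$. Also $F(\cdot,\xi,s)$ never vanishes identically, so $S>0$ everywhere. Writing $DF=(D_jF_j)_j$, define at each point $(x,\xi,s)$
$$V=\min_{\lambda\in\R}\,[(D-\lambda)F,(D-\lambda)F].$$
Thus $V$ measures how far $F$ is, near $x$, from a triple of pure waves with frequencies of the form $(\theta,\theta,-2\theta)$.

\begin{proposition}[Monotonicity]\label{p:mono}
For a nonzero Schwartz triple $\f$ and $s>0$,
$$-\frac d{ds}E_s(\f)\ge\frac{\sqrt s}2\iint S^{1/2}V\,dx\,d\xi.$$
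\end{proposition}

\begin{proof}
Put $M=[DF,F]$, $P=[DF,DF]$ and $Q=[D^2F,F]$, so that $V=P-M^2/S$. From the symbols,
$$\partial_sF=-\tfrac12D^2F,\qquad\partial_\xi F=sDF,\qquad\partial_\xi(DF)=sD^2F-F.$$
Hence
\begin{equation}\label{e:xi}
\partial_\xi S=2sM,\qquad\partial_\xi M=sP+sQ-S.
\end{equation}
Applying the rule $c_j\partial_x(u\bar v)=i(D_ju\cdot\bar v-u\cdot\overline{D_jv})$ twice gives
$$c_j^2\partial_x^2|F_j|^2=2|D_jF_j|^2-2\Re(D_j^2F_j\cdot\overline{F_j}).$$
Together with the heat equation and the identity in \eqref{e:kappa}, this yields
\begin{equation}\label{e:s}
\partial_sS=-Q+\sum_j\frac{\kappa_j}2\,\gamma_{\kappa_js}*\partial_x^2|F_j|^2=-Q+\frac56\,\partial_x^2S-\frac23(P-Q).
\end{equation}
By \eqref{e:s} and \eqref{e:xi} respectively,
\begin{align*}
\partial_s\big(\sqrt s\,S^{3/2}\big)&=\sqrt{sS}\,\Big(\frac S{2s}+\frac54\,\partial_x^2S-P-\frac Q2\Big),\\
\frac1{2\sqrt s}\,\partial_\xi\big(S^{1/2}M\big)&=\sqrt{sS}\,\Big(-\frac S{2s}+\frac{M^2}{2S}+\frac P2+\frac Q2\Big).
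\end{align*}
Adding the two lines, we find
\begin{equation}\label{e:identity}
\partial_s\big(\sqrt s\,S^{3/2}\big)+\frac1{2\sqrt s}\,\partial_\xi\big(S^{1/2}M\big)=\sqrt{sS}\,\Big(\frac54\,\partial_x^2S-\frac V2\Big).
\end{equation}
The functions $S,M,P,Q$ are Schwartz in $(x,\xi)$, locally uniformly in $s$, and $0\le M^2/S\le P$. So every term above decays rapidly, and we may integrate \eqref{e:identity} in $(x,\xi)$ and take $\partial_s$ outside the integral. The $\xi$-derivative integrates to zero, while
$$\int S^{1/2}\partial_x^2S\,dx=-\frac12\int S^{-1/2}(\partial_xS)^2\,dx\le0.$$
This proves the proposition.
\end{proof}

\section{Single scale estimate}\label{sec:single}

We next show that the quantity dissipated in Proposition~\ref{p:mono} controls the trilinear form at the same scale.

\begin{proposition}[Single scale estimate]\label{p:single}
For a nonzero Schwartz triple $\f$, $s>0$ and $d\in\{3,4\}$,
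$$s^{(d-3)/2}\,|\Lambda(\gamma_s^{(d)};\f)|\lesssim\iint S^{1/2}V\,dx\,d\xi.$$
\end{proposition}

\begin{proof}
Let $G_j=e^{-sD_j^2/2}F_j=e^{-sD_j^2}f_j$, and consider the Wronskian
$$W(G_1,G_2,G_3)=\det\begin{pmatrix}G_1&D_1G_1&D_1^2G_1\\ G_2&D_2G_2&D_2^2G_2\\ G_3&D_3G_3&D_3^2G_3\end{pmatrix}.$$
Put $W_3=W(G_1,G_2,G_3)$ and $W_4=W(D_1G_1,G_2,G_3)-W(G_1,D_2G_2,G_3)$. The proposition follows from the two claims
\begin{gather}
\iint W_d\,dx\,d\xi=\frac{i^d}4\sqrt{\frac\pi{3s}}\ \Lambda(\gamma_s^{(d)};\f),\label{e:rep}\\
|W_d|\lesssim s^{-(d-2)/2}S^{1/2}V.\label{e:point}
\end{gather}

To prove \eqref{e:rep}, expand each $f_j$ in frequencies $\eta_j$. Then $D_j$ becomes multiplication by $z_j=c_j\eta_j-\xi$, and $W$ becomes a Vandermonde determinant. Integration in $x$ imposes $\eta_3=-\eta_1-\eta_2$. With $\delta=\eta_1-\eta_2$ we then have $z_1=z_3+\delta/2$ and $z_2=z_3-\delta/2$, so that
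$$(z_2-z_1)(z_3-z_1)(z_3-z_2)=\frac{\delta^3}4,\qquad z_1^2+z_2^2+z_3^2=3z_3^2+\frac{\delta^2}2.$$
For $W_4$ there is an additional factor $z_1-z_2=\delta$. Since $\int e^{-3sz_3^2}d\xi=\sqrt{\pi/(3s)}$, we get
$$\iint W_d\,dx\,d\xi=\frac14\sqrt{\frac\pi{3s}}\iint\widehat f_1(\eta_1)\widehat f_2(\eta_2)\widehat f_3(-\eta_1-\eta_2)\,\delta^de^{-s\delta^2/2}\,\frac{d\eta_1\,d\eta_2}{(2\pi)^2}.$$
By \eqref{e:gauss}, the last double integral is $i^d\Lambda(\gamma_s^{(d)};\f)$.

To prove \eqref{e:point}, first apply Cauchy--Schwarz in \eqref{e:window}. For $l\le2$ we have $\int|\gamma_s^{(l)}|^2/\gamma_s\lesssim s^{-l}$, and $\gamma_{c_j^2s}\lesssim\gamma_{\kappa_js}$ by \eqref{e:kappa}. Thus
\begin{equation}\label{e:cs}
|D_j^le^{-sD_j^2/2}u|\lesssim s^{-l/2}\big(\gamma_{\kappa_js}*|u|^2\big)^{1/2},\qquad l=0,1,2.
\end{equation}
Fix a point $(x,\xi,s)$, and let $\lambda$ be the real number that attains the minimum defining $V$ at this point. From now on $\lambda$ is a constant. In $W_3$, subtract $\lambda$ times the second column from the third, and then $\lambda$ times the first from the second. Row $j$ becomes
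$$\big(G_j,\quad(D_j-\lambda)G_j,\quad D_j(D_j-\lambda)G_j\big).$$
Use \eqref{e:cs} with $u=F_j$ for the first entry and with $u=(D_j-\lambda)F_j$ for the other two. At the chosen point the three entries are
$$O(S^{1/2}),\qquad O(V^{1/2}),\qquad O(s^{-1/2}V^{1/2}).$$
Expanding the determinant gives \eqref{e:point} for $d=3$. In each of the two determinants in $W_4$, one row carries an extra $D_j$. By \eqref{e:cs} this costs one more factor $s^{-1/2}$, which gives the case $d=4$.
\end{proof}

\begin{corollary}\label{c:drop}
For both choices of $\phi$, all $0<r<R$ and all $\f\in L^3(\R)^3$,
$$|\Lambda(K_{r,R};\f)|\lesssim E_{r^2}(\f)-E_{R^2}(\f).$$
\end{corollary}

\begin{proof}
Both sides are continuous in $\f$, so we may assume that $\f$ is a nonzero Schwartz triple. Write $\phi=\gamma^{(d-1)}$ with $d\in\{3,4\}$. Then
$$K_{r,R}(t)=\int_{r^2}^{R^2}\partial_s\frac{\phi(t/\sqrt s)}t\,ds=-\frac12\int_{r^2}^{R^2}s^{(d-2)/2}\gamma_s^{(d)}(t)\,ds.$$
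By Propositions~\ref{p:single} and~\ref{p:mono}, $s^{(d-2)/2}|\Lambda(\gamma_s^{(d)};\f)|\lesssim-\frac d{ds}E_s(\f)$. Now integrate in $s$.
\end{proof}

\begin{remark}
Take $\phi=\gamma''$ and Schwartz functions with $\|f_j\|_3=1$, and let $r\to0$, $R\to\infty$. Corollary~\ref{c:drop} and Lemma~\ref{l:size}(a) then give the $L^3\times L^3\to L^{3/2}$ bound of Lacey and Thiele \cite{LT} for the bilinear Hilbert transform.
\end{remark}

\section{The proof of Theorem \ref{t:osc}}\label{sec:proof}

Write $U=\{u_0<\dots<u_N\}$, and let $O(x)$ denote the integrand in Theorem~\ref{t:osc}. The maximum defining $O(x)$ is over a finite set. We can therefore choose measurable functions $r_0(x)\le\dots\le r_J(x)$ with values in $U$, and $\sigma_1(x),\dots,\sigma_J(x)$ of modulus one, such that
$$O(x)=\sum_{k=1}^J\sigma_k(x)\int f(x+t)g(x-t)K_{r_{k-1}(x),r_k(x)}(t)\,dt.$$
Let $\varepsilon=J^{-1/2}$, and for $0\le n\le N$ define
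$$h_n(x)=\varepsilon1_I(x)\sum_{k=1}^J\sigma_k(x)1_{\{r_{k-1}(x)<u_n\le r_k(x)\}}.$$
For each $x$ and $n$ at most one summand is nonzero. As $n$ increases, each summand changes its value at most twice. Hence
$$h_0=0,\qquad|h_n|\le\varepsilon,\qquad\sum_{n=1}^N\|h_n-h_{n-1}\|_1\le2J\varepsilon|I|.$$
Abbreviate $e_n(h)=E_{u_n^2}(f,g,h)\ge0$. We use in turn the additivity $K_{r,r'}+K_{r',r''}=K_{r,r''}$, Corollary~\ref{c:drop}, a rearrangement of the sum, and Lemma~\ref{l:size}:
\begin{align*}
\varepsilon\int_IO(x)\,dx&=\sum_{n=1}^N\Lambda\big(K_{u_{n-1},u_n};(f,g,h_n)\big)\\
&\lesssim\sum_{n=1}^N\big(e_{n-1}(h_n)-e_n(h_n)\big)\\
&=e_0(0)-e_N(h_N)+\sum_{n=1}^N\big(e_{n-1}(h_n)-e_{n-1}(h_{n-1})\big)\\
&\lesssim|I|+J\varepsilon^2|I|=2|I|.
\end{align*}
Dividing by $\varepsilon$ proves Theorem~\ref{t:osc}, and with it Theorems~\ref{t:ave} and~\ref{t:ser}. \qed

\end{document}
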